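\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Three Hilbert Series]{Quadratic Algebras: three Hilbert series determine the Koszul property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Koszul algebra $A$ and its quadratic dual satisfy $H(A,t)H(A^!,-t)=1$. This identity, called numerical Koszulity, does not imply the Koszul property, and by a theorem of Piontkovskii no condition on these two Hilbert series characterizes it. We prove that one more series is enough: a quadratic algebra over any field is Koszul if and only if both it and Manin's bialgebra $A\bullet A^!$ are numerically Koszul. The proof extracts from the three Hilbert series the sum of the squares of the first nonlinear Betti numbers of $A$. We also show that the Koszul property of $A$ is equivalent to the numerical Koszulity of a single explicit algebra, and that all bigraded Betti numbers of $A$ can be read from Hilbert series of Manin products. Finally, we obtain a numerical criterion for a poset to be Cohen-Macaulay.
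\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is an arbitrary field. It is the base of all algebras and the coefficient field of all cohomology groups.

Let $A=T(V)/(I)$ be a quadratic algebra, with $V$ finite dimensional and $I\subset V\otimes V$. Its quadratic dual is $A^!=T(V^*)/(I^\perp)$ and its Hilbert series is $H(A,t)=\sum_n\dim(A_n)t^n$. Put $b_{i,n}(A)=\dim\Ext_A^{i,n}(\F,\F)$. The algebra is {\it Koszul} if $b_{i,n}(A)=0$ whenever $i\ne n$, and {\it numerically Koszul} if
$$H(A,t)\,H(A^!,-t)=1.$$
The first property implies the second by taking Euler characteristics.

A basic question about Koszul algebras is whether they can be recognized from Hilbert series. The answers so far have been negative. Positselski \cite{Pos} and Roos \cite{Roos} found numerically Koszul algebras that are not Koszul. Piontkovskii \cite{Piont} showed that the pair $H(A,t)$, $H(A^!,t)$ does not determine whether $A$ is Koszul. Kloefkorn and Shelton \cite{KS} took up the question for the algebras $R_\Gamma$ attached to uniform ranked posets, which come from the splitting algebras of Gelfand, Retakh, Serconek and Wilson \cite{GRSW}. They proved that $R_\Gamma$ is Koszul exactly when $\Gamma$ is Cohen-Macaulay, that numerical Koszulity suffices for this up to rank 4, and that it does not suffice in general. In their examples two nonlinear Betti numbers enter an Euler characteristic with opposite signs and cancel.

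We show that such a cancellation can always be detected by one further Hilbert series. Let
$$E(A)=A\bullet A^!=T(V\otimes V^*)/(I\otimes I^\perp).$$
Up to the order of the factors this is Manin's bialgebra $\underline{\rm end}(A)$, the universal bialgebra coacting linearly on $A$, see \cite{Manin}. We use it only as a quadratic algebra.

\begin{thm}\label{intro1}
A quadratic algebra $A$ is Koszul if and only if $A$ and $E(A)$ are both numerically Koszul. Explicitly, $A$ is Koszul if and only if
$$H(A,t)\,H(A^!,-t)=1\quad\hbox{and}\quad H(E(A),t)\sum_{n\ge0}\dim(A_n)\dim(A^!_n)(-t)^n=1.$$
\end{thm}

Thus if two quadratic algebras, possibly over different fields, share these three Hilbert series, then both are Koszul or neither is. In particular the Koszul property survives any specialization, or reduction modulo a prime, that preserves the three series.

The ``only if'' half is classical, since Manin products of Koszul algebras are Koszul (\cite{BF}, \cite[Chapter 3]{PP}). To our knowledge the converse is the first characterization of the Koszul property by Hilbert series that holds for all quadratic algebras. It follows from an exact formula, Theorem \ref{formula}. If $A$ is numerically Koszul and $n$ is the first degree in which it has a nonlinear Betti number, the formula says that $\dim E(A)_n$ exceeds the value predicted by the second identity by
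$$\frac12\sum_{i<n}b_{i,n}(A)^2.$$
The criterion involves every degree, so it is not a finite decision procedure.

Neither identity in Theorem \ref{intro1} can be omitted. Indeed $E(A)$ can be Koszul when $A$ is not, see \ref{clifford}. However, adjoining free generators merges the two identities into one.

\begin{thm}\label{intro2}
Let $A$ be a quadratic algebra with $\dim A_1=g$, and let $\tilde A$ be the free product of $A$ with a free algebra on $g^2$ generators. Then $A$ is Koszul if and only if $E(\tilde A)$ is numerically Koszul.
\end{thm}

The method also applies directly to posets. For an interval $[a,b]$ of length $n$ in a finite graded poset, let $\alpha(R)$ and $\beta(R)$, $R\subset\{1,\ldots,n-1\}$, be its flag $f$-vector and flag $h$-vector. Consider the space of $\F$-valued functions on the maximal chains $a=x_0<\cdots<x_n=b$. Let $\cH(a,b)$ be the algebra of linear operators on this space that preserve, for each $0<i<n$, the subspace of functions independent of $x_i$.

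\begin{thm}\label{intro3}
A finite graded poset is Cohen-Macaulay if and only if, for every interval $[a,b]$ of length $n\ge3$, the open interval $(a,b)$ is connected and
$$\dim\tilde H^{n-2}((a,b))=\beta(\{1,\ldots,n-1\}),\qquad \dim\cH(a,b)=\sum_R\alpha(R)\beta(R).$$
\end{thm}

Our last theorem goes beyond the first nonlinear degree. The product $\bullet$ is recalled in \ref{products}.

\begin{thm}\label{intro4}
There are explicit quadratic algebras $B_{n,p}$, for $1\le p\le n-3$, with the following property. For every quadratic algebra $A$, all the Betti numbers $b_{i,n}(A)$ are determined by $H(A,t)$ and the series $H(B_{n,p}\bullet A,t)$.
\end{thm}

Two older ideas underlie the proofs. The first is Backelin's translation of the Koszul property into the distributivity of collections of subspaces (\cite{Back}, \cite[Chapters 1 and 2]{PP}). The second is Goto's theorem \cite{Goto} that a maximal Buchsbaum module over a regular local ring is a direct sum of syzygy modules of the residue field. Collections of subspaces correspond to reflexive multigraded modules (see \cite{Perling}), and under this dictionary our Theorem \ref{structure} is a multigraded form of Goto's theorem. We prove what we need of both. The new step is to count endomorphisms.

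The paper is arranged as follows. Section 2 fixes notation and attaches configurations of subspaces to a quadratic algebra. Section 3 contains the linear algebra, ending with the counting formula \ref{count}. Theorems \ref{intro1} and \ref{intro2} are proved as \ref{main1} and \ref{main2}. Section 6 turns to posets and proves Theorem \ref{intro3} as \ref{main3}. Examples occupy Section 7, and Theorem \ref{intro4} is proved as \ref{main4}.

\section{Definitions and preliminaries}

We identify $V^{*\otimes n}$ with $(V^{\otimes n})^*$ without reversing the order of the factors, and we write $[N]=\{1,\ldots,N\}$.

\begin{defn}\label{products}
Let $A=T(V)/(I)$ and $B=T(U)/(J)$ be quadratic algebras. Their {\it black product} is $A\bullet B=T(V\otimes U)/(I\otimes J)$, where $I\otimes J$ is placed in $(V\otimes U)^{\otimes2}$ by exchanging the middle factors. We set $E(A)=A\bullet A^!$.
\end{defn}

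Since $(I\otimes J)^\perp=I^\perp\otimes U^{*\otimes 2}+V^{*\otimes2}\otimes J^\perp$, the dual of a black product is a Segre product:
\begin{equation}\label{segre}
(A\bullet B)^!_n=A^!_n\otimes B^!_n .
\end{equation}
So the second identity in Theorem \ref{intro1} does say that $E(A)$ is numerically Koszul.

\begin{defn}
For a quadratic algebra $A$, set
$$\delta_n(A)=\sum_{i<n}(-1)^ib_{i,n}(A),\qquad \sigma_n(A)=\sum_{i<n}b_{i,n}(A)^2.$$
We say that $A$ is {\it Koszul below degree $n$} if $\sigma_j(A)=0$ for all $j<n$.
\end{defn}

The bar construction gives $b_{i,n}(A)=0$ for $i>n$, $b_{n,n}(A)=\dim A^!_n$ and $H(A,t)^{-1}=\sum_{i,n}(-1)^ib_{i,n}(A)t^n$. Therefore
\begin{equation}\label{defect}
H(A,t)^{-1}-H(A^!,-t)=\sum_n\delta_n(A)t^n.
\end{equation}
Up to sign, this is the numerical Koszul defect of \cite{KS}. It vanishes exactly when $A$ is numerically Koszul.

\begin{defn}
An {\it $N$-configuration} is a finite dimensional vector space $W$ with subspaces $W_1,\ldots,W_N$. A morphism $X\to W$ is a linear map carrying each $X_i$ into $W_i$. For $S\subset[N]$ put $W_S=\bigcap_{i\in S}W_i$, with $W_\emptyset=W$.

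(1) The {\it dual} of $W$ is $W^*$ with the subspaces $W_i^\perp$.

(2) For $S\subset[N]$, let $L(S)$ be the one-dimensional configuration with $L(S)_i=L(S)$ for $i\in S$ and $L(S)_i=0$ for $i\notin S$.

(3) $W$ is {\it split} if it is a direct sum of configurations $L(S)$. Equivalently, $W$ has a basis such that each $W_i$ is spanned by a subset of that basis.

(4) $W$ is {\it locally split} if, for every $j\in[N]$, the $(N-1)$-configuration obtained by forgetting $W_j$ is split.

(5) A sequence of morphisms $0\to K\to X\to W\to0$ is {\it exact} if $0\to K_S\to X_S\to W_S\to0$ is exact for every $S$.
\end{defn}

Split configurations are often called distributive. Every configuration with $N\le1$ is split. Duals of split or locally split configurations have the same property. Configurations have finite dimensional endomorphism rings and their idempotents have images, so the Krull-Schmidt theorem holds for them. In particular a direct summand of a split configuration is split.

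Note that $\Hom(L(S),W)=W_S$. If a morphism $X\to W$ maps every $X_S$ onto $W_S$, then its kernel $K$, with $K_i=K\cap X_i$, completes it to an exact sequence.

Given an $N$-configuration $X$ and an $N'$-configuration $Y$, let $X\boxtimes Y$ be $X\otimes Y$ with the $N+N'$ subspaces $X_i\otimes Y$ and $X\otimes Y_j$. It is split if $X$ and $Y$ are. Inserting zero subspaces into the list also keeps a split configuration split.

\begin{defn}
Let $e_1,\ldots,e_N$ be the standard basis of $\F^N$, and let $e_S$ be the exterior product of the $e_i$, $i\in S$, in increasing order. Let $\partial$ be the antiderivation of $\Lambda\F^N$ with $\partial e_i=1$ for all $i$. For an $N$-configuration $W$, the spaces
$$C_p(W)=\bigoplus_{|S|=p}e_S\otimes W_S$$
form a subcomplex of $(\Lambda\F^N\otimes W,\partial\otimes1)$. We write $Z_p(W)$ for its cycles, $H_p(W)$ for its homology, and $m_p(W)=\dim H_p(W)$.
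\end{defn}

Clearly $H_0(W)=W/\sum_iW_i$, and an exact sequence of configurations gives a long exact sequence in homology. For $S\ne\emptyset$, the complex $C(L(S))$ is the augmented chain complex of a simplex, so it is acyclic. Hence a split configuration $W$ has $H_p(W)=0$ for $p\ge1$, and $m_0(W)$ is the multiplicity of $L(\emptyset)$ in it.

\begin{defn}
For $A=T(V)/(I)$ and $n\ge1$, let $W^n(A)$ be the $(n-1)$-configuration formed by $V^{\otimes n}$ and the subspaces $V^{\otimes(i-1)}\otimes I\otimes V^{\otimes(n-i-1)}$.
\end{defn}

Observe that $W^n(A^!)=W^n(A)^*$. A subset $S\subset[n-1]$ determines a composition $(n_1,\ldots,n_r)$ of $n$ with $r=n-|S|$: cut the $n$ tensor positions between $i$ and $i+1$ for each $i\notin S$.

\begin{lemma}\label{dictionary}
Let $A$ and $B$ be quadratic algebras and let $W=W^n(A)$.

{\rm (1)} If $S$ corresponds to $(n_1,\ldots,n_r)$, then
$$\dim W_S=\prod_j\dim A^!_{n_j},\qquad \dim (W^*)_S=\dim\Big(W\Big/\sum_{i\in S}W_i\Big)=\prod_j\dim A_{n_j}.$$

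{\rm (2)} $b_{i,n}(A)=m_{n-i}(W^*)$.

{\rm (3)} $\dim(B\bullet A)_n=\dim\Hom(W^n(B),W^*)$. In particular $\dim E(A)_n=\dim\End(W)$.
\end{lemma}

\begin{proof}
We have $W/\sum_{i\in S}W_i=A_{n_1}\otimes\cdots\otimes A_{n_r}$, and the dual of this space is $(W^*)_S$. Applying this to $A$ and to $A^!$ gives (1).

The same identification makes $C_{n-i}(W^*)$ the degree $n$ part of the $i$-th term of the normalized cobar complex of $A$. Both differentials are signed sums of the inclusions $(W^*)_S\subset(W^*)_{S\setminus\{j\}}$. One sign counts the elements of $S$ below $j$ and the other counts the non-elements below $j$. They agree after $e_j$ is rescaled by $(-1)^{j-1}$. This gives (2).

The dual of $(B\bullet A)_n$ is the space of bilinear forms on $W^n(B)\times W$ that vanish on each $W^n(B)_i\times W_i$. These are the morphisms $W^n(B)\to W^*$. For the last claim, replace $(B,A)$ by $(A,A^!)$.
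\end{proof}

\section{Locally Split Configurations}

In this section all configurations are $N$-configurations for a fixed $N\ge2$. Let $r(W)$ be the largest $|S|$ with $W_S\ne0$, and put $r(0)=-1$.

\begin{lemma}\label{cover}
Every configuration $W$ fits in an exact sequence $0\to K\to P\to W\to0$ in which $P$ is split and $H_0(P)\to H_0(W)$ is bijective, and in which $r(K)<r(W)$ if $W\neq0$.
\end{lemma}

\begin{proof}
For each $S$ choose a complement $Q(S)$ to $\sum_{i\notin S}W_{S\cup\{i\}}$ in $W_S$. Let $P=\bigoplus_SL(S)\otimes Q(S)$, with the evident morphism to $W$. Then $P_S=\bigoplus_{T\supset S}Q(T)$, which maps onto $W_S$ by descending induction on $|S|$. Also $H_0(P)=Q(\emptyset)\cong H_0(W)$. If $|S|\ge r(W)$, then $P_S=Q(S)=W_S$, so $K_S=0$.
\end{proof}

\begin{lemma}\label{splitting}
Let $0\to K\to X\to W\to0$ be exact, with $X$ and $W$ locally split. Then $K$ is locally split. If moreover $K$ is split and $H_0(K)=0$, then $X\cong K\oplus W$.
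\end{lemma}

\begin{proof}
Fix $j$ and forget the $j$-th subspaces. Then $W$ becomes a direct sum of configurations $L(S)$, and $X_S\to W_S$ is onto, so $X\to W$ acquires a section. Hence there is a linear retraction $\rho_j:X\to K$ with $\rho_j(X_i)\subset K_i$ for all $i\ne j$. After forgetting the $j$-th subspaces, $K$ is therefore a summand of the split configuration $X$. This proves the first claim.

Now suppose $K=\bigoplus_kL(S_k)$ with every $S_k$ nonempty, and let $\pi_k:K\to L(S_k)$ be the projections. Choose $j_k\in S_k$. The map $\pi_k\rho_{j_k}:X\to L(S_k)$ respects the $i$-th subspaces for $i\ne j_k$. It also respects the $j_k$-th, because $L(S_k)_{j_k}$ is the whole of $L(S_k)$. So it is a morphism extending $\pi_k$. Together these morphisms form a retraction of configurations $X\to K$.
\end{proof}

The next lemma is a version of a standard distributivity criterion, cf.\ \cite[Chapter 1]{PP}.

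\begin{lemma}\label{acyclic}
A locally split configuration $W$ is split if and only if $H_p(W)=0$ for all $p\ge1$.
\end{lemma}

\begin{proof}
Assume the vanishing and use induction on $r(W)$, the case $W=0$ being trivial. In the sequence of \ref{cover}, $P\to W$ induces an isomorphism on all homology, so $K$ has no homology. By \ref{splitting}, $K$ is locally split, and by induction it is split. By \ref{splitting} again, $W$ is a summand of $P$, and so it is split. The converse was noted in Section 2.
\end{proof}

We now describe the locally split configurations that are not split.

\begin{defn}
Let $e=e_1+\cdots+e_N$, let $U=\F^N/\F e$, and let $u_S$ be the image of $e_S$ in $\Lambda U$. For $0\le p\le N-2$, let $M(p)$ be the space $\Lambda^pU$ with the subspaces
$$M(p)_i=u_i\wedge\Lambda^{p-1}U=\{\omega\in\Lambda^pU\,|\,u_i\wedge\omega=0\}.$$
\end{defn}

So $M(0)=L(\emptyset)$. When $N=3$, $M(1)$ consists of three distinct lines in a plane.

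\begin{lemma}\label{blocks}
Let $1\le p\le N-2$.

{\rm (1)} $M(p)$ is locally split, and $M(p)^*\cong M(N-1-p)$.

{\rm (2)} There is an exact sequence $0\to M(p-1)\to\bigoplus_{|S|=p}L(S)\to M(p)\to0$.

{\rm (3)} The element $z=\sum_{|S|=p}e_S\otimes u_S$ is a cycle of $M(p)$. For every configuration $W$, the map $f\mapsto(1\otimes f)(z)$ is an isomorphism $\Hom(M(p),W)\to Z_p(W)$.

{\rm (4)} $H_q(M(p))=0$ for $q\ne p$, and $H_p(M(p))=Z_p(M(p))$ has basis $z$. In particular $\End(M(p))=\F$.
\end{lemma}

\begin{proof}
(1) For each $j$, the $u_i$ with $i\ne j$ form a basis of $U$. Each $M(p)_i$ with $i\neq j$ is spanned by monomials in this basis, so $M(p)$ is locally split. Under the perfect pairing $\Lambda^pU\times\Lambda^{N-1-p}U\to\Lambda^{N-1}U$, the annihilator of $u_i\wedge\Lambda^{p-1}U$ is $\{\omega\,|\,u_i\wedge\omega=0\}$. This identifies the dual.

(2) Regard $\Lambda^p\F^N$, with the subspaces $e_i\wedge\Lambda^{p-1}\F^N$, as $\bigoplus_{|S|=p}L(S)$. The bases used in (1) show that $M(p)_S=u_S\wedge\Lambda^{p-|S|}U$ for $S\ne[N]$. This is zero when $|S|=N-1$, so $M(p)_{[N]}=0$ too. Hence the projection $\Lambda^p\F^N\to M(p)$ is onto for every $S$. Its kernel is $e\wedge\Lambda^{p-1}\F^N$, and multiplication by $e$ identifies $\Lambda^{p-1}U$ with this kernel. The element $e\wedge\omega$ lies in the $i$-th subspace exactly when $e_i\wedge e\wedge\omega=0$, that is, when $u_i\wedge\omega=0$ in $\Lambda U$. So the kernel is $M(p-1)$.

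(3) A morphism $\Lambda^p\F^N\to W$ is a choice of elements $w_S\in W_S$ for $|S|=p$. By (2), it comes from a morphism $M(p)\to W$ exactly when it kills $e\wedge e_T$ for all $T$ of size $p-1$. Multiplication by $e$ is the transpose of $\partial$ in the basis $\{e_S\}$. So the condition says that $\sum e_S\otimes w_S$ is a cycle.

(4) The middle term in (2) is acyclic, so $H_q(M(p))\cong H_{q-1}(M(p-1))$. Starting from $M(0)=L(\emptyset)$, we find that the homology of $M(p)$ is one-dimensional and lies in degree $p$. Finally $C_{p+1}(M(p))=0$ and $z\ne0$.
\end{proof}

\begin{lemma}\label{top}
For every configuration $W$, $H_p(W)=0$ when $p\ge N-1$.
\end{lemma}

\begin{proof}
The ambient complex $\Lambda\F^N\otimes W$ is exact. Hence $Z_N(W)=0$, and any element of $Z_{N-1}(W)$ has the form $\partial e_{[N]}\otimes w$. Then $w\in W_{[N]\setminus\{i\}}$ for all $i$. Since $N\ge2$, this gives $w\in W_{[N]}$, so the cycle is a boundary.
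\end{proof}

\begin{thm}\label{structure}
Let $W$ be locally split. Then
$$W\cong P'\oplus\bigoplus_{p=1}^{N-2}M(p)^{\oplus m_p(W)}$$
for some split configuration $P'$.
\end{thm}

\begin{proof}
Let $M=\bigoplus_{p=1}^{N-2}M(p)^{\oplus m_p(W)}$. Choose cycles representing a basis of each $H_p(W)$, $p\ge1$. By \ref{blocks} and \ref{top}, they define a morphism $M\to W$ that is bijective on $H_p$ for all $p\ge1$. Add to it the morphism $P\to W$ of \ref{cover}. We obtain an exact sequence
$$0\to K\to M\oplus P\to W\to0$$
whose second map is bijective on all homology. Thus $K$ has no homology. By \ref{splitting} and \ref{acyclic}, $K$ is split, and then $K\oplus W\cong M\oplus P$ by \ref{splitting}.

Each $M(p)$ occurring here is indecomposable by (4) of \ref{blocks}, and has dimension $\binom{N-1}{p}\ge2$. So it is a summand of neither $K$ nor $P$. The Krull-Schmidt theorem finishes the proof.
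\end{proof}

We can now count morphisms.

\begin{defn}
For configurations $X$ and $Y$, set
$$\langle X,Y\rangle=\sum_{T\subset S\subset[N]}(-1)^{|S|-|T|}\dim X_S\,\dim Y_T.$$
\end{defn}

\begin{thm}\label{count}
If $X$ is locally split and $Y$ is arbitrary, then
$$\langle X,Y\rangle-\dim\Hom(X,Y)=\sum_{0\le q<p}(-1)^{p-q}\,m_p(X)\,m_q(Y).$$
\end{thm}

\begin{proof}
Both sides are additive over direct sums in $X$. By \ref{structure} it suffices to treat $X=L(R)$ and $X=M(p)$.

For $X=L(R)$ the right side is $0$. The sum $\sum_{T\subset S\subset R}(-1)^{|S|-|T|}$, taken over $S$, is $1$ if $T=R$ and $0$ otherwise. Hence $\langle L(R),Y\rangle=\dim Y_R=\dim\Hom(L(R),Y)$, as required.

Let $X=M(p)$ with $p\geq 1$. The function $\langle-,Y\rangle$ is additive on exact sequences. Repeated use of (2) of \ref{blocks} gives
$$\langle M(p),Y\rangle=\sum_{q=0}^p(-1)^{p-q}\dim C_q(Y).$$
Up to sign this is the Euler characteristic of the truncated complex $C_p(Y)\to\cdots\to C_0(Y)$. Therefore
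$$\langle M(p),Y\rangle=\dim Z_p(Y)+\sum_{q<p}(-1)^{p-q}m_q(Y).$$
Now apply (3) and (4) of \ref{blocks}.
\end{proof}

\begin{cor}\label{squares}
Let $W$ be locally split. Put $\delta=\sum_{p\ge1}(-1)^pm_p(W)$ and $\sigma=\sum_{p\ge1}m_p(W)^2$. Then
$$\langle W,W\rangle-\dim\End(W)=\delta\,m_0(W)+\tfrac12(\delta^2-\sigma).$$
\end{cor}

\begin{proof}
Take $X=Y=W$ in \ref{count}. The terms with $q=0$ add up to $\delta\,m_0(W)$. The other terms are half of the off-diagonal terms in the expansion of $\delta^2$.
\end{proof}

\section{The First Main Theorem}

Part (1) of the following lemma is Backelin's criterion, taken one degree at a time.

\begin{lemma}\label{backelin}
Let $A$ be a quadratic algebra and let $n\ge3$.

{\rm (1)} $A$ is Koszul below degree $n$ if and only if $W^j(A)$ is split for all $1\leq j<n$.

{\rm (2)} In that case $W=W^n(A)$ is locally split, $m_0(W)=\dim A_n$, and
$$\delta_n(A)=\sum_{p\ge1}(-1)^pm_p(W),\qquad\sigma_n(A)=\sum_{p\ge1}m_p(W)^2.$$
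\end{lemma}

\begin{proof}
Suppose $W^j(A)$ is split for all $j<n$. Forgetting the $j$-th subspace of $W=W^n(A)$ leaves $W^j(A)\boxtimes W^{n-j}(A)$, so $W$ is locally split. Apply \ref{structure} with $N=n-1$ and dualize, using (1) of \ref{blocks}. Together with (2) of \ref{dictionary}, this gives
$$m_p(W)=m_{n-2-p}(W^*)=b_{p+2,n}(A)\qquad(1\le p\le n-3).$$
By \ref{top}, $m_p(W)=0$ for $p\ge n-2$ and $b_{i,n}(A)=0$ for $i\le2$. This proves the formulas in (2). By \ref{acyclic}, it also shows that $W$ is split exactly when $\sigma_n(A)=0$.

For $j\le2$, $W^j(A)$ is always split and $\sigma_j(A)=0$. So (1) follows by induction on $n$.
\end{proof}

\begin{thm}\label{formula}
Let $n\ge3$ and let $A$ be Koszul below degree $n$. Then $E(A)$ is Koszul below degree $n$, and
$$\delta_n(E(A))=\delta_n(A)\big(\dim A_n+(-1)^n\dim A^!_n\big)+\tfrac12\big(\delta_n(A)^2-\sigma_n(A)\big).$$
\end{thm}

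\begin{proof}
Write $E=E(A)$. If $X=W^j(A)$, then $W^j(E)$ is $X\otimes X^*$ with the subspaces $X_i\otimes X_i^\perp$. A basis adapted to $X$, tensored with its dual basis, is adapted to these subspaces. So $E$ is Koszul below degree $n$ by \ref{backelin}.

Let $c$ be the coefficient of $t^n$ in $H(E^!,-t)^{-1}$. By (\ref{defect}),
$$H(E,t)^{-1}\equiv H(E^!,-t)+\delta_n(E)t^n\pmod{t^{n+1}}.$$
Invert both sides and put $W=W^n(A)$. With (3) of \ref{dictionary} we get
\begin{equation}\label{step1}
\delta_n(E)=c-\dim E_n=c-\dim\End(W).
\end{equation}

Expanding the inverse as a geometric series expresses $c$ as the sum of $(-1)^{n-r}\prod_j\dim E^!_{n_j}$ over all compositions $(n_1,\ldots,n_r)$ of $n$. By (\ref{segre}) and (1) of \ref{dictionary},
$$c=\sum_{S\subset[n-1]}(-1)^{|S|}\dim W_S\cdot\dim\Big(W\Big/\sum_{i\in S}W_i\Big).$$
If $S\ne[n-1]$, the subspaces $W_i$, $i\in S$, have a common adapted basis. Inclusion-exclusion then gives
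$$\dim\Big(W\Big/\sum_{i\in S}W_i\Big)=\sum_{T\subset S}(-1)^{|T|}\dim W_T.$$
If $S=[n-1]$, the left side of this equation is $m_0(W)$. The right side is the Euler characteristic of $C(W)$, which is $m_0(W)+\delta_n(A)$ by \ref{backelin}. Since $\dim W_{[n-1]}=\dim A^!_n$, we conclude that
\begin{equation}\label{step2}
c=\langle W,W\rangle+(-1)^n\,\delta_n(A)\dim A^!_n.
\end{equation}
Substitute (\ref{step2}) in (\ref{step1}), and apply \ref{squares} and (2) of \ref{backelin}.
\end{proof}

By (\ref{defect}) and (\ref{segre}), every term of this formula other than $\sigma_n(A)$ is determined by the Hilbert series of $A$, $A^!$ and $E(A)$. The following is a sharper form of Theorem \ref{intro1}.

\begin{thm}\label{main1}
Let $A$ be a quadratic algebra.

{\rm (1)} $A$ is Koszul below degree $n$ if and only if $\delta_j(A)=\delta_j(E(A))=0$ for all $j<n$.

{\rm (2)} $A$ is Koszul if and only if $A$ and $E(A)$ are numerically Koszul.

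{\rm (3)} Suppose $A$ is numerically Koszul but not Koszul, and let $n$ be least with $\sigma_n(A)\ne0$. Then
$$H(E(A),t)\equiv H(E(A)^!,-t)^{-1}+\tfrac12\sigma_n(A)\,t^n\pmod{t^{n+1}}.$$
\end{thm}

\begin{proof}
Every quadratic algebra is Koszul below degree 3, so in (1) we may take $n\ge3$. If $A$ is Koszul below degree $n$, then so is $E(A)$, and the defects vanish. Otherwise let $j<n$ be least with $\sigma_j(A)\ne0$. By \ref{formula}, either $\delta_j(A)\ne0$ or
$$\delta_j(E(A))=-\tfrac12\sigma_j(A)\ne0.$$
This proves (1), and (2) follows from (\ref{defect}). For (3), combine the last display with (\ref{step1}).
\end{proof}

\section{The Second Main Theorem}

When $\delta_n(A)\ne0$, the two terms in \ref{formula} can cancel each other. Free generators enlarge the first term and leave the second unchanged. This proves Theorem \ref{intro2}, which we restate.

\begin{thm}\label{main2}
Let $A=T(V)/(I)$ with $\dim V=g$. Let $V'$ be a vector space of dimension $g^2$, and set $\tilde A=T(V\oplus V')/(I)$. The following are equivalent.

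{\rm (1)} $A$ is Koszul.

{\rm (2)} $E(\tilde A)$ is Koszul.

{\rm (3)} $E(\tilde A)$ is numerically Koszul.
\end{thm}

\begin{proof}
The configuration $W^n(\tilde A)$ is a direct sum indexed by the words of length $n$ in the letters $V$ and $V'$. The word $V\cdots V$ contributes $W^n(A)$. Any other word contributes a $\boxtimes$-product of copies of $V'$ and of configurations $W^j(A)$ with $j<n$, with zero subspaces inserted. So if $A$ is Koszul below degree $n$, then $\tilde A$ is too, and $W^n(\tilde A)$ is the direct sum of $W^n(A)$ and a split configuration. With \ref{formula} this shows that (1) implies (2). Clearly (2) implies (3).

Suppose $A$ is not Koszul, and let $n$ be least with $\sigma_n(A)\ne0$. Then $g\ge2$, because a configuration of dimension at most one is split. Put $\delta=\delta_n(A)$ and $\sigma=\sigma_n(A)$. By the previous paragraph and \ref{backelin}, these equal $\delta_n(\tilde A)$ and $\sigma_n(\tilde A)$. Hence
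$$\delta_n(E(\tilde A))=\delta\big(\dim\tilde A_n+(-1)^n\dim\tilde A^!_n\big)+\tfrac12(\delta^2-\sigma).$$
If $\delta=0$, this is $-\sigma/2\ne0$.

Assume $\delta\ne0$, and let $s=\sum_{p\ge1}m_p(W^n(A))$. Each $M(p)$ in \ref{structure} has dimension at least 2, so $s\le g^n/2$. Both $\delta^2$ and $\sigma$ lie between $0$ and $s^2$, so $|\delta^2-\sigma|\le g^{2n}/4$. We also have $\dim\tilde A_n\ge g^{2n}$. The intersection of all the subspaces of $W^n(\tilde A)$ lies in $V^{\otimes n}$, so $\dim\tilde A^!_n\le g^n$. Therefore
$$|\delta_n(E(\tilde A))|\ge g^{2n}-g^n-\tfrac18g^{2n}>0.$$
In both cases (3) fails.
\end{proof}

\section{Connection to Cohen-Macaulay Posets}

Call a finite poset {\it graded} if, in each closed interval, all maximal chains have the same length. The cohomology of an open interval means that of its order complex. As in \cite{KS}, the poset is {\it Cohen-Macaulay} if, for every interval $[a,b]$ of length $n\ge1$, we have $\tilde H^i((a,b))=0$ for $i\ne n-2$. The condition is automatic when $n\le2$.

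Fix an interval $[a,b]$ of length $n\geq 1$. For $R\subset[n-1]$, let $\alpha(R)$ be the number of chains in $(a,b)$ whose set of ranks, measured from $a$, is $R$. Put
$$\beta(R)=\sum_{R'\subset R}(-1)^{|R|-|R'|}\alpha(R').$$

\begin{defn}
Let $Y(a,b)$ be the following $(n-1)$-configuration. The underlying space consists of the $\F$-valued functions on the maximal chains $a=x_0<\cdots<x_n=b$. A function lies in the $i$-th subspace if it takes the same value on any two chains that differ only in $x_i$. We set $\cH(a,b)=\End(Y(a,b))$.
\end{defn}

The next lemma is the mechanism behind the theorems of Polo \cite{Polo} and Woodcock \cite{Woodcock} on Koszul incidence algebras.

\begin{lemma}\label{chains}
Let $[a,b]$ have length $n\ge3$ and put $Y=Y(a,b)$. Assume that $(x,y)$ is connected for every subinterval $[x,y]\subset[a,b]$ of length at least $3$, including $[a,b]$ itself.

{\rm (1)} $\dim Y_S=\alpha([n-1]\setminus S)$ and $H_p(Y)\cong\tilde H^{n-2-p}((a,b))$.

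{\rm (2)} $\sum_p(-1)^pm_p(Y)=\beta([n-1])$ and $\langle Y,Y\rangle=\sum_R\alpha(R)\beta(R)$.

{\rm (3)} If every proper subinterval of $[a,b]$ is Cohen-Macaulay, then $Y$ is locally split.
\end{lemma}

\begin{proof}
Any two maximal chains of a subinterval $[x,y]$ are joined by a sequence of moves, each changing one element. This is clear for length at most 2. For greater length, induction joins all the maximal chains through a given element of $(x,y)$, and the connectedness of $(x,y)$ does the rest.

It follows that $Y_S$ consists of the functions that depend only on the $x_i$ with $i\notin S$. Thus $C_p(Y)$ is the space of reduced simplicial $(n-2-p)$-cochains of $(a,b)$. The differentials agree after the rescaling used in \ref{dictionary}. This proves (1).

By (1), $\sum_{S\supset T}(-1)^{|S|-|T|}\dim Y_S=\beta([n-1]\setminus T)$ for every $T$. Both formulas in (2) follow.

Forgetting the $j$-th subspace of $Y$ leaves $\bigoplus_cY(a,c)\boxtimes Y(c,b)$, where $c$ runs over the elements of rank $j$. Under the hypothesis of (3), each factor is split. For factors of length at most 2 this is automatic. For the others it follows from (1), \ref{acyclic} and induction on the length.
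\end{proof}

\begin{thm}\label{main3}
A finite graded poset is Cohen-Macaulay if and only if every interval $[a,b]$ of length $n\ge3$ satisfies:

{\rm (1)} $(a,b)$ is connected,

{\rm (2)} $\dim\tilde H^{n-2}((a,b))=\beta([n-1])$,

{\rm (3)} $\dim\cH(a,b)=\sum_R\alpha(R)\beta(R)$.
\end{thm}

\begin{proof}
Cohen-Macaulay posets satisfy (1), so we may assume (1) for all intervals of length at least 3. By induction on the length, it suffices to consider an interval $[a,b]$ whose proper subintervals are Cohen-Macaulay, and to show that it is Cohen-Macaulay exactly when it satisfies (2) and (3).

By \ref{chains}, $Y=Y(a,b)$ is locally split. Define $\delta$ and $\sigma$ for $Y$ as in \ref{squares}. The interval is Cohen-Macaulay exactly when $\sigma=0$, and $\sigma=0$ implies $\delta=0$. By \ref{chains}, condition (2) says that $\delta=0$. When it holds, \ref{squares} and \ref{chains} give
$$\dim\cH(a,b)=\sum_R\alpha(R)\beta(R)+\tfrac12\sigma.$$
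So (2) and (3) together are equivalent to $\sigma=0$.
\end{proof}

\section{A Few Examples}

The first two examples show that each of the identities in Theorem \ref{intro1} is needed.

\begin{example}\label{splittingex}
Let $\Gamma$ be a finite uniform ranked poset with least element $*$, and let $R_\Gamma$ be the quadratic algebra studied in \cite{KS}. By Theorem 1.2 of that paper, $R_\Gamma$ is Koszul if and only if $\Gamma$ is Cohen-Macaulay. Hence $\Gamma$ is Cohen-Macaulay if and only if $R_\Gamma$ and $E(R_\Gamma)$ are numerically Koszul.

Let $A=R_\Gamma^!$, so that $E(A)\cong E(R_\Gamma)$. Shelton \cite[Theorem 1.1]{Shelton} proved that, for $i\ge1$,
$$b_{i,n}(A)=\sum_{rk(v)\ge n}\dim\tilde H^{i-2}(\Gamma_{v,n}),$$
where $\Gamma_{v,n}=\{w\in(*,v)\,|\,rk(v)-rk(w)<n\}$. Take for $\Gamma$ the cyclic poset in the last theorem of \cite{KS}, which is numerically Koszul and not Koszul. The calculations there show that $A$ is Koszul below degree 5. They also show that the three posets $\Gamma_{v,5}$ have the homotopy types of $S^1$, $S^2$ and a point. So $b_{3,5}(A)=b_{4,5}(A)=1$, which gives $\delta_5(A)=0$ and $\sigma_5(A)=2$. By \ref{main1}, $\dim E(R_\Gamma)_5$ is exactly one more than numerical Koszulity predicts.
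\end{example}

\begin{example}\label{clifford}
Let $\F$ have characteristic $0$ and let
$$A=\F\langle x,y\rangle/\big((x+y)x,\ (x-y)y\big).$$
We claim that $A$ is not Koszul and that $E(A)$ is Koszul. The argument uses the familiar Clifford algebra representation of the Temperley-Lieb relations.

Let $\phi$ be the operator on $V$ that exchanges $x$ and $y$, and let $\psi$ fix $x$ and negate $y$. These involutions anticommute, and $I$ is the fixed space of $\phi\otimes\psi$. Let $\tau_i$ be $\phi\otimes\psi$ acting in positions $i$ and $i+1$ of $V^{\otimes n}$. Then $\tau_i$ anticommutes with $\tau_{i+1}$ and commutes with $\tau_j$ for $|i-j|\ge2$. In $V^{\otimes3}$ the fixed spaces of $\tau_1$ and $\tau_2$ have dimension 4 and meet in $0$. So $A_3=A^!_3=0$ and
$$H(A,t)H(A^!,-t)=(1+2t+2t^2)(1-2t+2t^2)=1+4t^4.$$
Thus $A$ is not even numerically Koszul.

The projections $p_i=(1+\tau_i)/2$ satisfy $p_ip_{i\pm1}p_i=\frac12p_i$, and the projections $1-p_i$ satisfy the same relations. Let $\pi_i$ be the tensor product of $p_i$ with the transpose of $1-p_i$. It projects $W=W^n(E(A))$ onto $W_i$, and $\pi_i\pi_{i\pm1}\pi_i=\frac14\pi_i$. For $j=i\pm1$, the involutions $s_i=2\pi_i-1$ therefore satisfy
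$$s_is_js_i=-1+2\pi_i+2\pi_j-4(\pi_i\pi_j+\pi_j\pi_i)=s_js_is_j.$$
So the symmetric group $S_n$ acts on $W$, and $W_S$ is the fixed space of the subgroup generated by the $s_i$ with $i\in S$.

Consequently $C(W)$ is obtained by applying the exact functor $\Hom_{S_n}(-,W)$ to the augmented chain complex of the Coxeter complex of $S_n$. The Coxeter complex is a sphere, and its top cells correspond to $S=\emptyset$. So $H_p(W)=0$ for $p\ge1$ and all $n$. By \ref{backelin} and induction on $n$, $E(A)$ is Koszul.

As a check on \ref{formula}, here $\delta_4(A)=-4$, $\sigma_4(A)=16$ and $A_4=A_4^!=0$. The formula gives $\delta_4(E(A))=0$, as it must.
\end{example}

\begin{example}
Let $[a,b]$ be the Boolean lattice of rank $n$. Its maximal chains are the permutations of $[n]$, and $\beta(R)$ counts those with descent set $R$. Over $\mathbb C$, the algebra $\cH(a,b)$ is isomorphic to the Hecke group algebra of $S_n$ studied by Hivert and Thi\'ery \cite{HT}. Condition (3) of \ref{main3} recovers their result that its dimension is the number of pairs of permutations with no common descent.
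\end{example}

\section{On the Higher Betti Numbers}

Theorem \ref{count} places no condition on its second argument. So a well chosen first argument can measure an arbitrary quadratic algebra in an arbitrary degree. We build the test objects from posets that fail to be Cohen-Macaulay in just one place. This is in the spirit of the use of $S^2\times I$ in \cite[Section 8]{KS}.

\begin{defn}
Let $1\le p\le n-3$. Choose a piecewise linear triangulation of $S^p\times D^{n-2-p}$. Let $\Omega$ be its poset of nonempty faces, with a least element $\hat0$ and a greatest element $\hat1$ adjoined. The quadratic algebra $B_{n,p}$ has a generator $v_{xy}$ for each cover relation $x\lessdot y$ in $\Omega$, and has the relations
$$v_{xy}v_{yz}=v_{xy'}v_{y'z}\qquad\hbox{for } x\lessdot y\lessdot z\hbox{ and }x\lessdot y'\lessdot z.$$
\end{defn}

\begin{lemma}\label{test}
$W^n(B_{n,p})$ is the direct sum of $M(p)$ and a split configuration.
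\end{lemma}

\begin{proof}
The poset $\Omega$ is graded of length $n$. Every open interval other than $(\hat0,\hat1)$ is a sphere or a ball. The interval $(\hat0,\hat1)$ is connected and has the cohomology of $S^p$. By \ref{chains} and \ref{acyclic}, $Y(a,b)$ is split for every proper subinterval $[a,b]$. By \ref{chains} and \ref{structure}, $Y(\hat0,\hat1)$ is the sum of $M(n-2-p)$ and a split configuration. So its dual is the sum of $M(p)$ and a split configuration.

A word in the generators factors uniquely into maximal subwords of the form $v_{x_0x_1}v_{x_1x_2}\cdots v_{x_{k-1}x_k}$. Record the interval $[x_0,x_k]$ of each such subword. The relations do not change the resulting list of intervals, so $W^n(B_{n,p})$ is a direct sum indexed by these lists. The summand of a list is the $\boxtimes$-product of the corresponding configurations $Y(a,b)^*$, with zero subspaces inserted at the junctions. One list consists of $[\hat0,\hat1]$ alone. All the others involve only proper subintervals and contribute split summands.
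\end{proof}

Here is the precise form of Theorem \ref{intro4}.

\begin{thm}\label{main4}
Let $A$ be any quadratic algebra and let $1\le p\le n-3$. Then
$$\sum_{q=0}^{p-1}(-1)^{p-q}\,b_{n-q,n}(A)=\big\langle W^n(B_{n,p}),W^n(A)^*\big\rangle-\dim(B_{n,p}\bullet A)_n,$$
and the first term on the right depends on $A$ only through $H(A,t)$. Consequently $H(A,t)$ and the numbers $\dim(B_{n,p}\bullet A)_n$, $1\le p\le n-3$, determine $b_{i,n}(A)$ for all $i$.
\end{thm}

\begin{proof}
Apply \ref{count} with $X=W^n(B_{n,p})$ and $Y=W^n(A)^*$. By \ref{test}, $X$ is locally split, $m_p(X)=1$, and $X$ has no other homology in positive degrees. The formula now follows from (2) and (3) of \ref{dictionary}. The claim about the first term follows from (1) of \ref{dictionary}.

Taking $p=1,2,\ldots,n-3$ in turn determines $b_{n,n}(A),b_{n-1,n}(A),\ldots,b_{4,n}(A)$. By \ref{top}, $b_{i,n}(A)=0$ for $i\le2$. The remaining number $b_{3,n}(A)$ is then determined by the coefficient of $t^n$ in $H(A,t)^{-1}$.
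\end{proof}

For $n\le3$ the only Betti number of degree $n$ that can be nonzero is $b_{n,n}(A)$, and $H(A,t)$ alone determines it. So \ref{main4} accounts for the whole bigraded Poincar\'e series.

\begin{rmk}
It is essential that the test algebras are not Koszul. If $B$ is Koszul, then \ref{count} and \ref{dictionary} show that $H(B\bullet A,t)$ depends on $A$ only through $H(A,t)$. In view of \cite{Piont}, the Hilbert series of the black products of $A$ and $A^!$ with fixed Koszul algebras cannot detect the Koszul property. Theorem \ref{intro1} works because in $E(A)$ the algebra $A$ is tested against itself.
\end{rmk}

\end{document}
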